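\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ok}{\bar{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\GL}{GL}
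\DeclareMathOperator{\Nm}{Nm}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}

\begin{document}

\title[Linear independence of twisted multizeta values]{Linear independence of twisted multizeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang proved that Thakur's multizeta values generate an algebra graded by weight, and that their linear relations over $\overline{\FF_q(\theta)}$ come from relations over $\FF_q(\theta)$. We multiply the terms of a multizeta series of any depth by an arbitrary function of the degrees $d_1,\ldots,d_r$, subject only to a height bound $o(q^{\max d_i})$. We prove the descent to $\FF_q(\theta)$ for all the resulting values together, describe all their algebraic relations, and prove the grading when the functions are recurrent. The height bound is best possible.
\end{abstract}

\maketitle

\section{Introduction}

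\subsection{Classical multiple zeta values}
Goncharov \cite{G97} conjectured that no $\QQ$-linear relation connects real multiple zeta values of different weights. One also expects that each linear relation with algebraic coefficients follows from relations with rational coefficients. Both statements are open. Their analogues in positive characteristic are theorems, and the purpose of this article is to find how far the defining series can be altered before these theorems fail.

\subsection{Thakur multizeta values}
Let $A=\FF_q[\theta]$ and $k=\FF_q(\theta)$, and let $S_d(s)$ be the sum of $a^{-s}$ over the monic $a\in A$ of degree $d$. Thakur \cite{T04} attached to $\fs=(s_1,\ldots,s_r)\in\NN^r$ the multizeta value (MZV)
\[
\zeta_A(\fs)=\sum_{d_1>\cdots>d_r\geq0}S_{d_1}(s_1)\cdots S_{d_r}(s_r)
\]
of weight $s_1+\cdots+s_r$. Chang \cite[Thm.~2.2.1]{C14} proved that the $\ok$-algebra generated by the MZVs is graded by weight and is defined over $k$.

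The relations among MZVs are now well understood. After work of Todd \cite{To18} and Ngo Dac \cite{ND21}, a basis in each weight was established by Chang--Chen--Mishiba \cite{CCM23} and by Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24}. Hu \cite{Hu26} completed the proof of Todd's conjecture on generating relations, and Lai \cite{L26} showed that the MZVs generate a polynomial algebra. There is a $v$-adic version of Chang's theorem; see \cite{Ts26} and the references there. Closest to our subject is Harada's extension \cite{H21} of that theorem to alternating MZVs, whose terms carry a factor $\varepsilon_1^{d_1}\cdots\varepsilon_r^{d_r}$ with $\varepsilon_i\in\FF_q^\times$. Bases for these values, and for their analogues with other roots of unity, are given in \cite{IKLNP24,IKLNP24b}.

\subsection{Twisted multizeta values}
We consider the series
\[
\zeta_A(\fs;c)=\sum_{d_1,\ldots,d_r\geq0}c(d_1,\ldots,d_r)\,S_{d_1}(s_1)\cdots S_{d_r}(s_r),
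\]
where $c$ is any $k$-valued function whose values on $[0,N]^r$ have height $o(q^N)$. The function $c$ need not be periodic or a product of functions of one variable. For instance, it may be the indicator function of an arbitrary set of tuples.

Our main result (Theorem~\ref{T:Main}) says that the algebra spanned by all these values is linearly disjoint from $\ok$ over $k$. It also says that, after an explicit rewriting, every relation holds already for partial sums. The grading by weight holds when the functions $c$ are recurrent (Theorem~\ref{T:Grading}), and this contains the theorems of Chang and Harada. Here are some consequences.
\begin{enumerate}
\item[$\bullet$] A rational expression over $k$ in subseries of MZVs is either in $k$ or transcendental over $k$ (Corollary~\ref{C:Field}).
\item[$\bullet$] Restrict each degree $d_i$ in an MZV to an arbitrary infinite set. The resulting value is transcendental, and monomials of distinct weights in such values are linearly independent over $\ok$ (Corollary~\ref{C:Subseries}).
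\item[$\bullet$] Chang's theorem holds for the multizeta values formed with norms from $\FF_{q^n}[\theta]$ to $A$, for all $n$ together (Corollary~\ref{C:Norm}).
\end{enumerate}
The growth condition is optimal. If $o(q^N)$ is replaced by $\varepsilon q^N+O(1)$, for any $\varepsilon>0$, then every element of $\laurent{\FF_q}{1/\theta}$ is such a value (Proposition~\ref{P:Optimal}).

\subsection{Outline and some remarks}
Chang's proof applies the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04} to a finite system of Frobenius difference equations. For a general function $c$ no such system is available, and we do not use that criterion.

The results are stated in \S~2. In \S~3 we rewrite each value as a series indexed by integers with bounded digit sum, and we find the relations over $k$ by estimating denominators. The rewriting rule is Thakur's fundamental relation \cite{T09b}. It underlies the reduction algorithms of \cite{To18,ND21,IKN26}, and the name ``carry'' is taken from \cite{HHLL26,L26}. Clearing denominators in a partial sum is the basis of Wade's method \cite{W41}. That method and its successors (see \cite{DH91,Y06}) prove the transcendence of individual series of depth one.

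The main work is the passage from $k$ to $\ok$. In \S~4 we carry it out for deformation series like those of \cite{AT09}, but with arbitrary coefficients. An induction on the weight shows that a certain space of relations is finite dimensional, and this produces a difference equation where none was given. We analyze that equation in the spirit of \cite[\S~4]{C14}. In \S~5 we pass from deformation series to values by means of Cartier operators. The finiteness property of these operators that we need goes back to Christol \cite{Ch79}, whose theorem was applied to the Carlitz period and to Carlitz zeta values by Allouche \cite{A90} and Berth\'e \cite{B93}.

We do not extend Chang's companion theorem on Carlitz multiple polylogarithms. Its descent statement becomes false after twisting (Remark~\ref{R:CMPL}).

\section{Main result for twisted multizeta values}

\subsection{Notation}
We use the following symbols.

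\medskip
\begin{tabular}{l@{\ $=$\ }p{4.1in}}
$\FF_q$ & the field with $q$ elements, of characteristic $p$.\\
$A$, $k$ & $\FF_q[\theta]$ and $\FF_q(\theta)$.\\
$k_\infty$ & $\laurent{\FF_q}{1/\theta}$.\\
$\CC_\infty$ & the completion of an algebraic closure of $k_\infty$.\\
$\ok$ & the algebraic closure of $k$ in $\CC_\infty$.\\
$F$ & $\FF_q(t)$, where $t$ is a second variable.\\
$\deg$ & the degree in $\theta$ on $\laurent{F}{1/\theta}\supset k_\infty$, with $\deg0=-\infty$.\\
$A_{\leq H}$ & $\{a\in A:\deg a\leq H\}$.\\
$\NN$, $\NN_0$ & the positive and the nonnegative integers.\\
$\kappa$ & $q/(q-1)$, so that $1<\kappa\leq2$.\\
$\ell_d$ & $\prod_{i=1}^d(\theta-\theta^{q^i})$, with $\ell_0=1$.\\
$\LL_d$ & $\prod_{i=1}^d(t-\theta^{q^i})$, with $\LL_0=1$.
\end{tabular}
\medskip

For $n\in\NN_0$ with base $q$ expansion $n=\sum n_dq^d$, put
\[
\sigma(n)=\sum_dn_d,\qquad L(n)=\prod_d\ell_d^{n_d},\qquad \LL(n)=\prod_d\LL_d^{n_d}.
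\]
Since $\deg\ell_d=\deg\LL_d=\kappa(q^d-1)$, we have
\begin{equation}\label{E:deg}
\deg L(n)=\deg\LL(n)=\kappa(n-\sigma(n)).
\end{equation}
We recall Carlitz's formula $S_d(1)=1/\ell_d$ (see \cite{Ca35,T04}).

The \emph{height} $h(X)$ of a finite set $X\subset k$ is the least $H\geq0$ such that $bX\subset A_{\leq H}$ for some nonzero $b\in A_{\leq H}$. Passing to the $\FF_q$-span does not change the height. The union of $X$ and $Y$, and the set of their products, have height at most $h(X)+h(Y)$.

\subsection{Twisted multizeta values}

\begin{definition}
A function $c:\NN_0^r\to k$ is \emph{tame} if
\[
h\bigl(\{c(\bd):\max\bd\leq N\}\bigr)=o(q^N)\qquad(N\to\infty).
\]
A sequence $(a_n)_{n\geq0}$ in $k$ is \emph{admissible} of weight at most $w$ if $a_n=0$ whenever $\sigma(n)>w$, and $h(\{a_0,\ldots,a_n\})=o(n)$.
\end{definition}

For $\fs\in\NN^r$ and tame $c$, the \emph{twisted multizeta value}
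\[
\zeta_A(\fs;c)=\sum_{\bd\in\NN_0^r}c(\bd)S_{d_1}(s_1)\cdots S_{d_r}(s_r)
\]
converges in $k_\infty$ (see \S~\ref{sub:carry}). We assign to it the weight $s_1+\cdots+s_r$. The case $r=0$ gives the elements of $k$, with weight $0$. Let $\cT$ be the $k$-span of all these values. It is an algebra, because
\begin{equation}\label{E:product}
\zeta_A(\fs;c)\,\zeta_A(\fs';c')=\zeta_A\bigl(\fs,\fs';\,(\bd,\bd')\mapsto c(\bd)c'(\bd')\bigr).
\end{equation}
Twisting by a $\ok$-linear combination of tame functions gives an element of $\ok\cdot\cT$. This covers all $\ok$-valued functions with finite image.

\begin{theorem}\label{T:Main}
\begin{enumerate}
\item The multiplication map $\ok\otimes_k\cT\to\CC_\infty$ is injective.
\item The algebra $\cT$ consists of the sums $\sum_na_n/L(n)$ with $(a_n)$ admissible. Such a sum is zero if and only if
\[
\sum_{n<q^N}\frac{a_n}{L(n)}=0\quad\text{for all sufficiently large }N.
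\]
\end{enumerate}
\end{theorem}

The admissible sequence attached to $\zeta_A(\fs;c)$ is given explicitly in (\ref{E:expansion}). So the theorem describes all polynomial relations over $\ok$ among twisted multizeta values. One expands the products by (\ref{E:product}), separates the coefficients along a $k$-basis of $\ok$, and applies (2) to each component. Part (2) is proved in \S~3 and part (1) in \S~\ref{sub:descent}. Part (1) gives at once the following.

\begin{corollary}\label{C:Field}
Every element of the fraction field of $\cT$ is either in $k$ or transcendental over $k$.
\end{corollary}

The algebra $\cT$ is not graded by weight, since a finitely supported $c$ gives a value in $k$. Write $c^{[N]}(\bd)=c(d_1+N,\ldots,d_r+N)$, and fix a sequence $\bN=(N_j)$ of positive integers tending to infinity. We call $c$ \emph{$\bN$-recurrent} if for each $\bd$ we have $c^{[N_j]}(\bd)=c(\bd)$ for all large $j$. Let $\cT_w^{\bN}$ be the $k$-span of the values of weight $w$ with $c$ tame and $\bN$-recurrent. By (\ref{E:product}), $\cT_w^{\bN}$ contains all monomials of total weight $w$ in values with tame $\bN$-recurrent twists.

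\begin{theorem}\label{T:Grading}
The natural map $\bigoplus_{w\geq0}\ok\otimes_k\cT_w^{\bN}\to\CC_\infty$ is injective. Thus, if a $k$-linearly independent subset of $\cT_w^{\bN}$ is chosen for each $w\geq1$, then these sets together with $1$ are linearly independent over $\ok$.
\end{theorem}

The proof is in \S~\ref{sub:grading}. The indicator function of $d_1>\cdots>d_r$ is recurrent for every $\bN$, which gives Chang's theorem. The choice $N_j=j!$ allows all periodic twists. The choice $N_j=3\cdot2^j$ allows, for example, restricting the degrees to integers with an even binary digit sum.

\begin{corollary}
Let $Z_1,Z_2\in\cT_w^{\bN}$ be nonzero, with $w\geq1$. If $Z_1/Z_2\notin k$, then $Z_1$ and $Z_2$ are algebraically independent over $k$.
\end{corollary}
\begin{proof}
We argue as in \cite[\S~2.3]{C14}. By Theorem~\ref{T:Grading}, a nontrivial polynomial relation has a nontrivial homogeneous component which is again a relation. Then $Z_1/Z_2$ is algebraic, and it lies in $k$ by Corollary~\ref{C:Field}.
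\end{proof}

\subsection{Optimality}
The field $k_\infty$ contains algebraic elements outside $k$. So the next result shows that Theorem~\ref{T:Main}(1) fails under any bound of the form $\varepsilon q^N+O(1)$.

\begin{proposition}\label{P:Optimal}
For each $\varepsilon>0$ there is a $w$ such that every $\alpha\in k_\infty$ can be written as
\[
\alpha=\sum_{\bd\in\NN_0^w}c(\bd)S_{d_1}(1)\cdots S_{d_w}(1)
\]
with $c(\bd)\in A$ and $\deg c(\bd)\leq\varepsilon q^{\max\bd}+O(1)$.
\end{proposition}
\begin{proof}
Choose $l\in\NN$ with $2q^{2-l}\leq\varepsilon$ and put $w=l(q-1)$. Let $0=m_0<m_1<\cdots$ be the integers $q^jm$ with $j\geq0$ and $0\leq m<q^l$. Then $\sigma(m_i)\leq w$ and $m_i-m_{i-1}\leq1+q^{1-l}m_i$.

Put $\alpha_0=\alpha$, let $b_i$ be the polynomial part of $\alpha_iL(m_i)$, and put $\alpha_{i+1}=\alpha_i-b_i/L(m_i)$. Then $\deg\alpha_{i+1}<-\deg L(m_i)$, so $\alpha=\sum b_i/L(m_i)$. For $i\geq1$, (\ref{E:deg}) gives
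\[
\deg b_i\leq2(m_i-m_{i-1}+w)\leq2q^{1-l}m_i+2w+2.
\]
Finally, since $S_0(1)=1$, each $1/L(m_i)$ is a product $S_{d_1}(1)\cdots S_{d_w}(1)$ with $m_i<q^{1+\max\bd}$.
\end{proof}

\begin{remark}
Recurrence is necessary for the grading in the following sense. Suppose that $e:\NN_0\to\FF_q$ is not $\bN$-recurrent for any $\bN$. Then some initial segment of $e$ occurs at only finitely many positions. The indicator function $c$ of these positions is a polynomial in $e,e^{[1]},e^{[2]},\ldots$, and the weight one value $\zeta_A(1;c)$ lies in $k^\times$.
\end{remark}

\section{Digit expansions and linear relations over $k$}

\subsection{Carrying}\label{sub:carry}
We first express products of power sums in terms of the $1/L(n)$.

\begin{proposition}\label{P:carry}
Let $r\geq1$ and let $\fs\in\NN^r$ have weight $w$. There are elements $\gamma(\bd,n)\in\sum_{0\leq i<w!}\FF_p\ell_1^i$, for $\bd\in\NN_0^r$ and $n\in\NN_0$, with these properties:
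\begin{enumerate}
\item $S_{d_1}(s_1)\cdots S_{d_r}(s_r)=\sum_n\gamma(\bd,n)/L(n)$, and the sum is finite;
\item $\gamma(\bd,n)=0$ unless $\sigma(n)=w$ and $n\geq q^{\max\bd}$;
\item $\gamma(\bd,q^Nn)=\gamma((d_1-N,\ldots,d_r-N),n)$ if $\min\bd\geq N$, and $\gamma(\bd,q^Nn)=0$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in $k[X_0,X_1,\ldots]$. The \emph{value} of a polynomial is obtained by putting $X_d=1/\ell_d$. Let $\tau$ be the $k$-algebra endomorphism with $\tau X_0=0$ and $\tau X_{d+1}=X_d$. Define polynomials $E_d(x)$ and $P_{d,s}$ by
\[
E_0=x,\qquad E_{d+1}=E_d-X_d^{q-1}E_d^q,\qquad
\frac{X_d}{1-X_dE_d(x)}=\sum_{s\geq1}P_{d,s}x^{s-1}.
\]
Then $P_{d,s}\in X_d\FF_p[X_0,\ldots,X_d]$ is homogeneous of degree $s$. Moreover $\tau P_{0,s}=0$ and $\tau P_{d+1,s}=P_{d,s}$.

Let $e_d(x)=x\prod_a(1-x/a)$, where $a$ runs over the nonzero elements of $A$ of degree less than $d$. This polynomial is $\FF_q$-linear with derivative $1$, so
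\[
\sum_{s\geq1}S_d(s)x^{s-1}=\sum_{\substack{a\text{ monic}\\ \deg a=d}}\frac1{a-x}=\frac1{e_d(\theta^d)-e_d(x)}.
\]
In particular $e_d(\theta^d)=\ell_d$, and comparing roots gives $e_{d+1}=e_d-\ell_d^{1-q}e_d^q$. Hence $E_d$ has value $e_d$, and $P_{d,s}$ has value $S_d(s)$.

From $\theta-\theta^{q^{d+1}}=\ell_1+(\theta-\theta^{q^d})^q$ one gets $\ell_{d+1}/\ell_d^q=\ell_1\sum_{i\leq d}\ell_i^{1-q}$ by induction on $d$. So the replacement
\begin{equation}\label{E:carry}
X_d^q\longmapsto\ell_1X_{d+1}\sum_{i=0}^dX_i^{q-1}
\end{equation}
preserves values. Call a monomial \emph{reduced} if all its exponents are less than $q$. The reduced monomials are the $X^n:=\prod X_d^{n_d}$, and $X^n$ has value $1/L(n)$.

Let $\cC$ be the $k$-linear map which fixes the reduced monomials and applies (\ref{E:carry}) once to any other monomial, at the largest possible $d$. If $X_0$ divides a monomial, then it divides the image under $\cC$. On the other monomials, $\tau$ turns the rule at $d$ into the rule at $d-1$. Thus $\tau\cC=\cC\tau$.

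We show that the process stops. View a monomial of degree $w$ as a multiset of $w$ indices. A \emph{carry at $d$} replaces $q$ copies of $d$ by one copy of $d+1$ and $q-1$ copies of some $i\leq d$. Consider any chain of carries. The largest index never decreases; let $e$ be its initial value.

We claim that after a carry at $e+i$, with $i\geq0$, there are always at least $i+1$ indices $\leq e+i$. Their number drops only in a carry at $e+i$. Such a carry keeps all indices that were $<e+i$ and leaves $q-1$ further indices $\leq e+i$. If $i\geq1$, it is preceded by a carry at $e+i-1$. So the claim follows by induction on $i$.

The claim shows that the largest index rises at most $w-1$ times. The carries between two rises involve only the other $w-1$ indices. By induction on $w$, every chain has length at most $(w-1)+w((w-1)!-1)=w!-1$. We may therefore define $\gamma$ by
\[
\cC^{w!-1}(P_{d_1,s_1}\cdots P_{d_r,s_r})=\sum_n\gamma(\bd,n)X^n.
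\]
Properties (1) and (2) follow from the above, and (3) follows on applying $\tau^N$.
\end{proof}

Let $c$ be tame. By (2) and (\ref{E:deg}), the terms $c(\bd)\gamma(\bd,n)/L(n)$ tend to zero. Hence $\zeta_A(\fs;c)$ converges, and
\begin{equation}\label{E:expansion}
\zeta_A(\fs;c)=\sum_{\sigma(n)=w}\frac{a_n(\fs;c)}{L(n)},\qquad
a_n(\fs;c):=\sum_{q^{\max\bd}\leq n}\gamma(\bd,n)c(\bd).
\end{equation}
The coefficients with index at most $n$ lie in the $\FF_p$-span of the $\ell_1^ic(\bd)$ with $i<w!$ and $q^{\max\bd}\leq n$. So the sequence of coefficients is admissible, and it takes finitely many values if $c$ does. Property (3) gives
\begin{equation}\label{E:shift}
a_{q^Nn}(\fs;c)=a_n(\fs;c^{[N]}).
\end{equation}

Conversely, let $(a_n)$ be admissible. Then $\sum_{\sigma(n)=j}a_n/L(n)=\zeta_A(1,\ldots,1;c)$, where $c(\bd)=a_n$ if $d_1\geq\cdots\geq d_j$ and $X_{d_1}\cdots X_{d_j}=X^n$, and $c(\bd)=0$ for all other $\bd$. This function is tame. We have proved the first assertion of Theorem~\ref{T:Main}(2).

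\subsection{Blocks}
For a series $\sum a_n/L(n)$ and $B,m\in\NN_0$, the \emph{$m$-th block of level $B$} is the sum of the terms with $q^Bm\leq n<q^B(m+1)$. We use the same term for series $\sum a_n/\LL(n)$.

\begin{lemma}\label{L:block}
Consider $Z=\sum_{\sigma(n)\leq w}a_n/L(n)$ with $a_n\in A$, or $Z=\sum_{\sigma(n)\leq w}a_n/\LL(n)$ with $a_n\in F[\theta]$. Let $B\geq w$.
\begin{enumerate}
\item If the $m$-th block of level $B$ is nonzero, its degree is at least $\kappa q^{B-w}-\kappa q^B(m+1)$.
\item Suppose that $\deg a_n\leq D$ for all $n$, where $D\geq0$. Then every term after that block has degree at most $\kappa(D+w)-\kappa q^B(m+1)$.
\item Suppose in addition that $q^{B-w}>D+w$. Then $Z=0$ if and only if all blocks of level $B$ vanish. Otherwise $Z$ has the degree of its first nonzero block.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n'<q^B$ with $\sigma(n')\leq w$, and let $1\leq i<B$. In the product defining $L(n')$, the factor $\theta-\theta^{q^i}$ has exponent
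\[
\sum_{d\geq i}n'_d\leq(q-1)\min(w,B-i).
\]
The right side is its exponent in $L(q^B-q^{B-w})$. As $L(q^Bm+n')=L(q^Bm)L(n')$, the block becomes a polynomial after multiplication by $L(q^Bm)L(q^B-q^{B-w})$. The same holds for $\LL$. Now (1) and (2) follow from (\ref{E:deg}), and they imply (3).
\end{proof}

We shall often use the following observation. If $\sigma(m)=w$, then the $m$-th block of level $B$ consists of the single term with $n=q^Bm$.

\begin{proposition}\label{P:overk}
Let $(a_n)$ be admissible with $\sum a_n/L(n)=0$, and let $M\in\NN$. For all large $N$, the first $M$ blocks of level $N$ vanish.
\end{proposition}
\begin{proof}
Let $(a_n)$ have weight at most $w$. The $a_n$ with $n<Mq^N$ have a common denominator of degree $o(q^N)$. Suppose that the first nonzero block of level $N$ has index $m<M$. Lemma~\ref{L:block}(1), applied to this finite sum, shows that its degree is at least $\kappa q^{N-w}-\kappa q^N(m+1)-o(q^N)$. Since $\deg a_n\leq o(n)$, all later terms have degree at most $-\kappa q^N(m+1)+o(q^N)$. For large $N$ this contradicts the vanishing of the sum.
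\end{proof}

The case $M=1$ completes the proof of Theorem~\ref{T:Main}(2).

\section{Linear independence of deformation series}

\subsection{Twisting and Cartier operators}\label{sub:Cartier}
For $f=f(t,\theta)\in\laurent{F}{1/\theta}$, put $f^{(1)}=f(t,\theta^q)$. On $k_\infty$ this is the $q$-th power map. There is a unique decomposition
\[
f=\sum_{i=0}^{q-1}\theta^i\Lambda_i(f)^{(1)}.
\]
The operators $\Lambda_i$ are continuous and $F$-linear, and $\Lambda_i(fg^{(1)})=\Lambda_i(f)g$.

For the rest of this section, fix a field $K\subset k_\infty$ of finite degree $\delta$ over $k$. Since $[K:K^q]=q$, we have $K=\bigoplus_{i<q}\theta^iK^q$. So the $q$-th powers of any $k$-basis of $K$ form a $k$-basis. After dividing a basis by a suitable element of $A$, we obtain a basis $\beta_1,\ldots,\beta_\delta$ and an integer $D_0\geq0$ with
\begin{equation}\label{E:basis}
\beta_j=\sum_lb_{jl}\beta_l^q,\qquad b_{jl}\in A_{\leq D_0}.
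\end{equation}
Put $U_H=\bigoplus_jA_{\leq H}\beta_j$. Then $\Lambda_i(U_H)\subset U_{(H+D_0)/q}$. By iteration, for every power $Q$ of $q$ and every $H\geq0$,
\begin{equation}\label{E:digits}
\text{each element of $U_{HQ}$ has the form }\sum_{i=0}^{Q-1}\theta^ih_i^Q\text{ with }h_i\in U_{H+D_0}.
\end{equation}

Let $\cS_{w,D}$ be the $F$-vector space of all sums
\[
\sum_{\sigma(n)\leq w}\frac{a_n}{\LL(n)}\in\laurent{F}{1/\theta},\qquad a_n\in F[\theta],\quad\deg a_n\leq D.
\]
No condition is placed on how $a_n$ depends on $n$ or on $t$. Let $\cS_w$ be the $k(t)$-span of $\cS_{w,0}$, and put $\cS_{-1}=0$. Note that $\cS_{w,D}\subset\cS_w$. For $0\leq e<q$ we have
\begin{equation}\label{E:Ltwist}
\LL(qm+e)=(t-\theta^q)^{\sigma(m)}\LL(m)^{(1)}.
\end{equation}
It follows that $\cS_w^{(1)}\subset\cS_w$, and that
\[
\Lambda_i\Bigl(\sum_n\frac{a_n}{\LL(n)}\Bigr)=\sum_m\frac{\Lambda_i(a_{qm}+\cdots+a_{qm+q-1})}{(t-\theta)^{\sigma(m)}\LL(m)}.
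\]
Therefore
\begin{equation}\label{E:CartierS}
(t-\theta)^w\Lambda_i(\cS_{w,D})\subset\cS_{w,\lfloor D/q\rfloor+w}.
\end{equation}

We also need a fact from linear algebra. A linear form on a product of finite dimensional $F$-vector spaces is called \emph{finite} if it involves only finitely many factors.

\begin{lemma}\label{L:dual}
If a finite form vanishes on the common kernel of a family of finite forms, then it is a linear combination of finitely many members of the family.
\end{lemma}
\begin{proof}
The product is the full dual of the space of finite forms. A vector outside a subspace is separated from it by an element of the full dual.
\end{proof}

\subsection{Top weight parts}
Let $\cG_w$ be the space of functions $\{n:\sigma(n)=w\}\to F$, modulo those which vanish at all multiples of some power of $q$. The rule $(Tg)(qn)=g(n)$ defines an $F$-linear automorphism $T$ of $\cG_w$. On $K(t)\otimes_F\cG_w$ we put $\varphi(f\otimes g)=f^{(1)}\otimes Tg$.

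\begin{lemma}\label{L:top}
There is a $k(t)$-linear map $\tp_w:\cS_w\to k(t)\otimes_F\cG_w$ which sends $\sum a_n/\LL(n)$, for $a_n\in F$, to the class of $(a_n)_{\sigma(n)=w}$. Its kernel is $\cS_{w-1}$, and
\[
\tp_w(Z^{(1)})=(t-\theta^q)^w\varphi(\tp_wZ).
\]
\end{lemma}
\begin{proof}
Consider $Z=\sum_if_i\sum_na_{i,n}/\LL(n)$, where $a_{i,n}\in F$ and the finitely many $f_i\in k(t)$ are linearly independent over $F$. Suppose that $Z=0$. After clearing denominators, Lemma~\ref{L:block}(3) gives a $B$ with $\sum_if_ia_{i,q^Bm}=0$ whenever $\sigma(m)=w$. So each sequence $(a_{i,n})_n$ has class zero, and the map is well defined.

Suppose next that all these classes are zero. For large $B$ we then have
\[
Z=\sum_i\sum_{n'<q^B}\frac{f_i}{\LL(n')}\sum_{\sigma(m)\leq w-1}\frac{a_{i,q^Bm+n'}}{\LL(q^Bm)}\in\cS_{w-1}.
\]
Clearly $\cS_{w-1}$ lies in the kernel. The last assertion follows from (\ref{E:Ltwist}).
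\end{proof}

\subsection{A linear independence result}
The next theorem implies that the multiplication map $\mu:K\otimes_k\cS_w\to\laurent{F}{1/\theta}$ is injective. We need its quantitative form for the induction.

\begin{theorem}\label{T:Func}
For all $w,D\in\NN_0$ there is a constant $C\geq0$ such that
\[
\deg\sum_{j=1}^\delta\beta_jZ_j\geq\max_j\deg Z_j-C\qquad\text{for all }Z_1,\ldots,Z_\delta\in\cS_{w,D}.
\]
\end{theorem}

We argue by induction on $w$. The case $w=0$ holds because $\cS_{0,D}\subset k(t)$ is finite dimensional over $F$ and the $\beta_j$ are linearly independent over $k(t)$. Let $w\geq1$, and assume the theorem for $w-1$ and all $D$. We may enlarge $D$, so we assume that $D\geq D_0+2w$. Put
\[
W=\Bigl\{\sum_j\beta_j\otimes Z_j:\ Z_j\in\cS_{w,D},\ \sum_j\beta_jZ_j=0\Bigr\},
\]
and let $\cW$ be the $K(t)$-span of $W$ in $K\otimes_k\cS_w=K(t)\otimes_{k(t)}\cS_w$. Twisting acts on this space by $(\beta\otimes Z)^{(1)}=\beta^q\otimes Z^{(1)}$, and it commutes with $\mu$. The proof has three steps.
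\begin{enumerate}
\item[{\bf Step I}]: The inequality holds when all $\deg Z_j$ are sufficiently negative, and $W$ is finite dimensional over $F$.
\item[{\bf Step II}]: The space $\cW$ equals the $K(t)$-span of $\cW^{(1)}$.
\item[{\bf Step III}]: We have $W=0$, and the inequality holds in general.
\end{enumerate}

\subsection{Proof of Step I}
Let $C'$ be the constant for $(w-1,D)$, and put $C_0=\max(0,\deg\beta_1,\ldots,\deg\beta_\delta)$. Fix $B$ with
\[
q^{B-w}>D+w+C'+C_0.
\]
Suppose that the $Z_j\in\cS_{w,D}$ are not all zero and that $\max_j\deg Z_j<-\kappa q^B$. Choose a series for each $Z_j$. Let $m$ be the least index for which one of these series has a nonzero $m$-th block of level $B$. Call the $m$-th blocks $Y_1,\ldots,Y_\delta$, and put $y=\max_j\deg Y_j$.

By Lemma~\ref{L:block}(1) and (3), we have $m\geq1$. So $\sigma(m)\geq1$, and $\LL(q^Bm)Y_j\in\cS_{w-1,D}$. The induction hypothesis gives $\deg\sum\beta_jY_j\geq y-C'$. On the other hand, Lemma~\ref{L:block}(1) and (2) give
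\[
\deg(Z_j-Y_j)\leq y-\kappa(q^{B-w}-D-w)<y-C'-C_0.
\]
Hence $\max\deg Z_j=y$ and $\deg\sum\beta_jZ_j\geq y-C'$, which is the desired inequality.

In particular, an element of $W$ is determined by the coefficients of $\theta^i$ in its components $Z_j$ for $-\kappa q^B\leq i\leq D$. So $\dim_FW<\infty$.

\subsection{Proof of Step II}
Let $\xi=\sum\beta_j\otimes Z_j\in W$. By (\ref{E:basis}), $\xi=\sum_l\beta_l^q\otimes Z_l'$ with $Z_l'\in\cS_{w,D+D_0}$. Therefore
\[
(t-\theta^q)^w\xi=\sum_{i=0}^{q-1}\theta^i\xi_i^{(1)},\qquad\text{where }\xi_i=\sum_l\beta_l\otimes(t-\theta)^w\Lambda_i(Z_l').
\]
The components of $\xi_i$ lie in $\cS_{w,D}$, by (\ref{E:CartierS}) and the assumption $D\geq D_0+2w$. Applying $\mu$ gives $\sum_i\theta^i\mu(\xi_i)^{(1)}=0$, so every $\mu(\xi_i)$ is zero. Thus $\xi_i\in W$.

This shows that $\cW$ is contained in the $K(t)$-span of $\cW^{(1)}$. That span has dimension at most $\dim_{K(t)}\cW$, which is finite by Step I. So the two spaces are equal.

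\subsection{Proof of Step III}
Suppose that $r=\dim_{K(t)}\cW$ is positive. Extend $\tp_w$ by $K$-linearity; its kernel is then $K\otimes_k\cS_{w-1}$. The map $\mu$ kills $\cW$, and it is injective on this kernel by induction. So $\tp_w$ maps $\cW$ isomorphically onto a subspace $\cV$ of $K(t)\otimes_F\cG_w$. By Step II and Lemma~\ref{L:top}, $\cV$ is spanned by $\varphi(\cV)$. Hence, for every $N$, it is spanned by
\[
\varphi^N(\cV)\subset K^{q^N}(t)\otimes_F\cG_w.
\]

Choose an $F$-basis of $\cG_w$, and $r$ coordinates onto which $\cV$ projects isomorphically. The basis of $\cV$ dual to these coordinates has entries in $K^{q^N}(t)$ for every $N$. Since $\bigcap_NK^{q^N}=\FF_q$, we have $\bigcap_NK^{q^N}(t)=F$. So this basis has the form $1\otimes g_1,\ldots,1\otimes g_r$. As $\varphi(\cV)\subset\cV$ and $T$ is injective, $Tg_a=\sum_b\Gamma_{ab}g_b$ for some $\Gamma\in\GL_r(F)$. The corresponding basis $\xi_1,\ldots,\xi_r$ of $\cW$ satisfies
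\begin{equation}\label{E:xi}
\xi_a^{(1)}=(t-\theta^q)^w\sum_b\Gamma_{ab}\xi_b,
\end{equation}
because both sides lie in $\cW$ and have the same image under $\tp_w$.

Take a $k$-basis $1,\eta_2,\ldots,\eta_\delta$ of $K$, and write
\[
\xi_a=1\otimes Y_a+\sum_{l\geq2}\eta_l\otimes Y_{al}.
\]
Since $\tp_w\xi_a=1\otimes g_a$, all $Y_{al}$ lie in $\cS_{w-1}$. The elements $1,\eta_2^q,\ldots,\eta_\delta^q$ also form a basis. So $\eta_l^q\equiv\sum_{l'\geq2}P_{l'l}\eta_{l'}$ modulo $k$, for some $P\in\GL_{\delta-1}(k)$. By (\ref{E:xi}), the column vector $\mathbf{Y}=(Y_{al})$ satisfies
\[
\mathbf{Y}^{(1)}=(t-\theta^q)^w\Phi\mathbf{Y},\qquad\Phi=\Gamma\otimes P^{-1}.
\]
Nonzero elements of $F$ and of $k$ are units at each point $t=\theta^{q^j}\in\ok$, $j\in\ZZ$. So $\Phi$ and $\Phi^{-1}$ are regular at all these points.

Suppose that $\mathbf{Y}\neq0$. Let $v<w$ be least such that all its entries lie in $\cS_v$, and put $\mathbf{y}=\tp_v\mathbf{Y}$. Then $\mathbf{y}\neq0$ and
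\[
\varphi(\mathbf{y})=(t-\theta^q)^{w-v}\Phi\mathbf{y}.
\]
Expand the entries of $\mathbf{y}$ in an $F$-basis of $\cG_v$. Let $o_j$ be the least order at $t=\theta^{q^j}$ of the resulting coordinates, which lie in $k(t)$. This number does not depend on the basis, so the corresponding number for $\varphi(\mathbf{y})$ is $o_{j-1}$. Hence $o_{j-1}=o_j$ for $j\neq1$, and $o_0=o_1+w-v$. But only finitely many coordinates are nonzero, so $o_j=0$ for large $|j|$. This gives $w=v$, a contradiction.

Thus $\xi_a=1\otimes Y_a$. Then $Y_a=\mu(\xi_a)=0$, which contradicts $r>0$. We conclude that $W=0$.

Now regard the coefficients of the powers of $\theta$ in the $Z_j$ and in $\sum\beta_jZ_j$ as finite forms in the numerators of the defining series. Since $W=0$, Lemma~\ref{L:dual} gives an integer $J\geq0$ such that $\deg\sum\beta_jZ_j<-J$ implies $\max\deg Z_j<-\kappa q^B$. In that case Step I applies. Otherwise
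\[
\deg\sum\beta_jZ_j\geq-J\geq\max\deg Z_j-D-J.
\]
This proves Theorem~\ref{T:Func}. \qed

\section{Proofs of the main theorems and applications}

\subsection{Proof of Theorem~\ref{T:Main}(1)}\label{sub:descent}
The extension $k_\infty/k$ is separable, so $k_\infty$ is a regular extension of $k'=\ok\cap k_\infty$. Hence elements of $k_\infty$ that are linearly dependent over $\ok$ are linearly dependent over $k'$. It therefore suffices to take $K$ and $\beta_1,\ldots,\beta_\delta$ as in \S~\ref{sub:Cartier}, and to show that a relation $\sum\beta_jZ_j=0$ with $Z_j\in\cT$ forces all $Z_j$ to vanish.

Write $Z_j=\sum_na_{j,n}/L(n)$ with admissible sequences of weight at most $w$, and put $\alpha_n=\sum_j\beta_ja_{j,n}$. Then
\begin{equation}\label{E:relation}
\sum_n\alpha_n/L(n)=0.
\end{equation}
Put $D=2w+1+D_0$, and fix $B$ with $q^{B-w}>D+w$. We shall prove that
\begin{equation}\label{E:goal}
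\sum_{n<q^{N+B}}\alpha_n/L(n)=0\quad\text{for all large }N.
\end{equation}
This is an identity in $K$, so it holds for each $\beta_j$-component. Letting $N\to\infty$ then gives $Z_j=0$.

\subsubsection{An identity of linear forms}
Let $E$ be an integer bounding the degrees of the elements of $U_D$. For a family $\rho=(\rho_m)_{\sigma(m)\leq w}$ in the $F$-span of $U_D$, define $\lambda_i(\rho)\in F$ and $\Xi(\rho)$ by
\[
\sum_m\frac{\rho_m}{\LL(m)}=\sum_{i\geq0}\lambda_i(\rho)\theta^{E-i},\qquad
\Xi(\rho)=\LL_B^w\sum_{m<q^B}\frac{\rho_m}{\LL(m)}.
\]
The $\lambda_i$ are finite forms. The map $\Xi$ takes values in the $F$-span of a finite subset of $K$, and its coordinates are finite forms.

If all $\lambda_i(\rho)$ vanish, then Theorem~\ref{T:Func} shows that each $\beta_j$-component of the series sums to zero. Then $\Xi(\rho)=0$ by Lemma~\ref{L:block}(3). We apply Lemma~\ref{L:dual} and clear denominators. This gives $J\geq0$, a nonzero $\Delta\in\FF_q[t]$, and $f_0,\ldots,f_J\in K[t]$ with
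\begin{equation}\label{E:identity}
\Delta\,\Xi(\rho)=\sum_{i=0}^Jf_i\lambda_i(\rho)\quad\text{for all }\rho.
\end{equation}
Fix an integer $R>J$ with $R>J+\deg_tf_i$ for all $i$. Fix also an integer $M\geq q^B$ with $2w+1-M<E-J$. None of these data depends on $N$.

\subsubsection{Lifting the blocks}
Let $Q=q^N$ with $N$ large. Choose a nonzero $b\in A$ of degree $o(Q)$ such that the $ba_{j,n}$ with $n<MQ$ are polynomials of degree at most $o(Q)$. For $m<M$ with $\sigma(m)\leq w$, put
\[
H_m=b\,\ell_N^{w-\sigma(m)}\sum_{n'<Q}\frac{\alpha_{Qm+n'}}{L(n')}.
\]
Only terms with $\sigma(n')\leq w-\sigma(m)$ occur, and $L(n')$ divides $\ell_N^{\sigma(n')}$. As $\deg\ell_N\leq2Q$, we get $H_m\in U_{2wQ+o(Q)}$.

Let $u\in\{0,R\}$. For large $N$ we have $\theta^uH_m\in U_{(2w+1)Q}$. By (\ref{E:digits}) we can write $\theta^uH_m=\sum_{i<Q}\theta^ih_{m,i}^Q$ with $h_{m,i}\in U_D$. Define
\[
\rho_m=\sum_{i<Q}h_{m,i}t^i\quad(m<M),\qquad\rho_m=0\quad(m\geq M).
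\]

The coefficient of $\theta^{-i}$ in $1/\LL(m)$ is a polynomial in $\FF_q[t]$ of degree at most $i$. Hence $\lambda_i:=\lambda_i(\rho)$ lies in $\FF_q[t]$, and $\deg_t\lambda_i<Q+i$.

The substitution $\pi:f(t,\theta)\mapsto f(\theta,\theta^Q)$ is a ring homomorphism to $k_\infty$ from the ring of Laurent series $\sum g_i\theta^{-i}$ with $g_i\in\FF_q[t]$ and $\deg_tg_i\leq i+O(1)$. On $k_\infty$ it is the $Q$-th power map. We have $\pi(\rho_m)=\theta^uH_m$ and $\ell_N^{\sigma(m)}\pi(\LL(m))=L(Qm)$. So for $m<M$,
\begin{equation}\label{E:lift}
\pi\Bigl(\frac{\rho_m}{\LL(m)}\Bigr)=\theta^ub\,\ell_N^w\sum_{Qm\leq n<Q(m+1)}\frac{\alpha_n}{L(n)}.
\end{equation}
Summing over $m$ and using (\ref{E:relation}), we obtain
\begin{equation}\label{E:small}
\sum_{i\geq0}\lambda_i(\theta)\,\theta^{(E-i)Q}=-\theta^ub\,\ell_N^w\sum_{n\geq MQ}\frac{\alpha_n}{L(n)}.
\end{equation}

\subsubsection{Comparison of coefficients}
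Since $\kappa>1$, we have $\deg(\alpha_n/L(n))\leq-n$ for large $n$. So the right side of (\ref{E:small}) has degree at most $(2w+1-M)Q<(E-J)Q$.

Let $0\leq i\leq J$ and $J<e<Q$, and consider the coefficient of $\theta^{(E-i)Q+e}$ on the left side. The summands with index less than $i$ involve only exponents at least $(E-i)Q+Q$. A summand with index $i'>i$ involves only exponents less than
\[
(E-i')Q+Q+i'\leq(E-i)Q+i+1.
\]
So this coefficient is the coefficient of $t^e$ in $\lambda_i$, and it must vanish. Thus $\lambda_0,\ldots,\lambda_J$ involve only the powers $t^e$ and $t^{Q+e}$ with $0\leq e\leq J$.

By (\ref{E:identity}), $\Delta\,\Xi(\rho)$ is a $K$-linear combination of the $t^e$ and $t^{Q+e}$ with $0\leq e<R$. Apply $\pi$ and use (\ref{E:lift}). As $\theta^Q\in K^Q$, we find that
\[
\theta^uz\in\sum_{e=0}^{R-1}\theta^eK^Q,\qquad\text{where }z=\Delta(\theta)\,b\,\ell_{N+B}^w\sum_{n<q^{N+B}}\frac{\alpha_n}{L(n)}.
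\]
This holds for $u=0$ and for $u=R$, with the same $z$. So $\theta^Rz$ lies both in $\sum_{R\leq e<2R}\theta^eK^Q$ and in $\sum_{0\leq e<R}\theta^eK^Q$. For $Q\geq2R$, the powers $1,\theta,\ldots,\theta^{2R-1}$ are linearly independent over $K^Q$. Hence $z=0$, which proves (\ref{E:goal}) and the theorem. \qed

\subsection{Proof of Theorem~\ref{T:Grading}}\label{sub:grading}
By Theorem~\ref{T:Main}(1), it suffices to show that the sum of the spaces $\cT_w^{\bN}$ is direct. Suppose that $Z_0+\cdots+Z_w=0$, with $Z_i\in\cT_i^{\bN}$ and $w\geq1$. Expanding by (\ref{E:expansion}) gives an admissible sequence $(a_n)$ of weight at most $w$ with $Z_i=\sum_{\sigma(n)=i}a_n/L(n)$.

Fix $m$ with $\sigma(m)=w$. The $m$-th block of level $N$ is $a_{q^Nm}/L(q^Nm)$. By Proposition~\ref{P:overk}, $a_{q^Nm}=0$ for large $N$. On the other hand, $a_m(\fs;c)$ depends on finitely many values of $c$. So recurrence and (\ref{E:shift}) give $a_{q^{N_j}m}=a_m$ for large $j$. Hence $a_m=0$ for all such $m$, and $Z_w=0$. The result follows by induction on $w$. \qed

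\subsection{Application to subseries}
Given infinite sets $\Sigma_1,\ldots,\Sigma_r\subset\NN_0$, we call
\[
\sum_{\substack{d_1>\cdots>d_r\\ d_i\in\Sigma_i}}S_{d_1}(s_1)\cdots S_{d_r}(s_r)
\]
a \emph{restricted MZV} of weight $s_1+\cdots+s_r$. No recurrence is assumed here, and different values may use different sets.

\begin{corollary}\label{C:Subseries}
Monomials in restricted MZVs with pairwise distinct total weights are linearly independent over $\ok$. In particular, every such monomial of positive weight is transcendental over $k$.
\end{corollary}
\begin{proof}
Thakur \cite{T09a} proved that for $s\in\NN$ the sums $S_d(s)$ are nonzero and that $\deg S_d(s)$ strictly decreases with $d$. The index set of a restricted MZV is nonempty and closed under coordinatewise minima, so it has a least element. The corresponding term has larger degree than all others. Hence restricted MZVs are nonzero.

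By Theorem~\ref{T:Main}(1), it suffices to exclude a nontrivial $k$-linear relation. Let $\zeta_A(\fs;c)$ be the monomial of highest weight $w$ that occurs in it, written as in (\ref{E:product}). Clearly $w\geq1$. The expansion of the relation has only finitely many distinct coefficients. After clearing denominators, Lemma~\ref{L:block}(3) gives a $B$ with $a_{q^Bm}(\fs;c)=0$ for all $m$ with $\sigma(m)=w$. By (\ref{E:shift}), $\zeta_A(\fs;c^{[B]})=0$. But this is a product of restricted MZVs, attached to the infinite sets $(\Sigma_i-B)\cap\NN_0$, so it is nonzero.
\end{proof}

\subsection{Application to constant field extensions}
For $n\in\NN$, let $\Nm:\FF_{q^n}[\theta]\to A$ be the norm. Put
\[
\zeta_{A,n}(\fs)=\sum\frac1{\Nm(a_1)^{s_1}\cdots\Nm(a_r)^{s_r}},
\]
where the $a_i\in\FF_{q^n}[\theta]$ are monic with $\deg a_1>\cdots>\deg a_r$.

\begin{corollary}\label{C:Norm}
Give $\zeta_{A,n}(\fs)$ the weight $n(s_1+\cdots+s_r)$. The $k$-algebra generated by these values, for all $n$ and $\fs$, is graded by weight and is linearly disjoint from $\ok$ over $k$.
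\end{corollary}
\begin{proof}
Let $\omega_1,\ldots,\omega_n\in\overline{\FF}_q$ be the roots of $X^n-1$, with multiplicity. A monic prime $P\in A$ of degree $e$ splits in $\FF_{q^n}[\theta]$ into $g=\gcd(n,e)$ primes, each of degree $e/g$ and norm $P^{n/g}$. Also $\prod_j(1-\omega_j^eX)=(1-X^{n/g})^g$. Comparing Euler factors gives
\[
\sum_{a\text{ monic}}\frac{z^{n\deg a}}{\Nm(a)^s}=\prod_{j=1}^n\sum_{e\geq0}S_e(s)(\omega_jz)^e.
\]
Choose an $\FF_q$-linear projection $\psi:\overline{\FF}_q\to\FF_q$ and extend it $k$-linearly. Then
\[
\sum_{\substack{a\text{ monic}\\ \deg a=d}}\frac1{\Nm(a)^s}=\sum_{e_1+\cdots+e_n=nd}\psi(\omega_1^{e_1}\cdots\omega_n^{e_n})\,S_{e_1}(s)\cdots S_{e_n}(s).
\]
So $\zeta_{A,n}(\fs)$ is a twisted multizeta value with $nr$ indices and of the stated weight. Its twist $c$ takes values in $\FF_q$ and satisfies $c^{[n]}=c$. Theorem~\ref{T:Grading} applies with $N_j=j!$.
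\end{proof}

\begin{remark}\label{R:CMPL}
Theorem~\ref{T:Main}(1) becomes false if Carlitz polylogarithms at algebraic points are adjoined to $\cT$. Let $Z_0$ and $Z_1$ be the sums of $1/\ell_d$ over even and over odd $d$. They are linearly independent over $\ok$, by Proposition~\ref{P:overk} and Theorem~\ref{T:Main}(1). For $\omega\in\FF_{q^2}\setminus\FF_q$, the Carlitz logarithm $\sum_d\omega^{q^d}/\ell_d$ equals $\omega Z_0+\omega^qZ_1$. So these three values are linearly dependent over $\ok$ but not over $k$.
\end{remark}

\end{document}
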